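# Positive energy in Lifshitz holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the holographic energy of a Lifshitz or hyperscaling violating background is bounded below. For Einstein–Proca–dilaton models with a flat boundary we give a closed formula for the energy, in any dimension, and show that it is also the Hamiltonian. We then prove a nonlinear positive energy theorem. In the massive vector model the Lifshitz geometry is the ground state for every $z>1$ in three and four bulk dimensions, and for $1<z\le2$ in all dimensions. For the remaining values we prove this on maximal slices and on slices where $F\wedge F$ vanishes. With a running scalar the theorem requires $(z-1-\theta)(\epsilon-z)\ge\theta$, where $\epsilon$ is the scaling exponent of the vector field. In four or more bulk dimensions this bound is sharp: when it fails, there are black hole initial data of arbitrarily negative energy.

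## 1. Introduction

In gauge/gravity duality anti-de Sitter space represents the ground state of a conformal field theory. This identification is backed by positive energy theorems, proved by extending the spinor argument of Witten and Nester [1]. For field theories with the anisotropic scaling $t\to\lambda^zt$, $x\to\lambda x$ the proposed ground state is the Lifshitz geometry [2], whose simplest realisation uses a massive vector field [3].

The holographic dictionary for these backgrounds was developed in [4, 5], extended to hyperscaling violation in [6], and reviewed by Taylor in [7]. That review leaves open two questions about the energy. One is its expression in terms of asymptotic coefficients for general dimension and exponent. The other is whether it agrees with the mass defined by Wald's method, which has been evaluated for static homogeneous solutions in [8].

The dictionary also says nothing about the sign of the energy. Copsey and Mann [9] observed that the usual spinor proofs do not apply to Lifshitz asymptotics, and raised the possibility that the energy is unbounded below. Linearised stability was studied in [10]. Positivity results for the holographic energy, including recent ones [11], concern asymptotically locally anti-de Sitter spacetimes. We know of no such theorem for $z\neq1$.

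In this paper we answer both questions about the energy for a flat boundary with the sources switched off. We then prove that the energy is positive, without assuming symmetry or small fields, and find the precise range of exponents for which this can hold. The null singularity in the interior plays no role, since we need only completeness of a spatial slice.

Our spinor connection combines those for charged solutions [12] with a superpotential [13]. The closest earlier identity is that of Nozawa and Shiromizu [14], for a massless vector in four dimensions. The algebraic terms are modelled on the fermion variations of gauged supergravity, in which supersymmetric Lifshitz solutions are known [15]. Our treatment of the interior is adapted from [16]. The new point is that the non-supersymmetric models of [3, 6] admit such an identity, and that their scaling solutions saturate it.

The paper is organised as follows. In section 2 we define the energy and state the results. In section 3 we derive the spinor identity. In section 4 we prove positivity and characterise the states of zero energy. In section 5 we construct states of negative energy, and in section 6 we discuss open questions.

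## 2. Lifshitz backgrounds and their energy

### 2.1 The models

Consider a field theory with $D\ge1$ spatial dimensions and the bulk action

$$
S=\frac1{16\pi G}\int d^{D+2}x\sqrt{-g}\Big(R-\tfrac12(\partial\phi)^2+V_0e^{2\kappa\phi}-\tfrac14e^{2\lambda\phi}F^2-\tfrac12M^2e^{2(\lambda+\kappa)\phi}A^2\Big).\tag{1}
$$

Its scaling solutions [6, 17], which we call vacua, are

$$
ds^2=e^{-2\theta r/D}\big(dr^2-e^{2zr}dt^2+e^{2r}dx^Idx^I\big),\qquad A=\alpha e^{\epsilon r}dt,\qquad\phi=\mu r.\tag{2}
$$

Throughout we write

$$
m=z-1,\qquad n=D+z-\theta,\qquad w=e^{\kappa\phi},\qquad w_0=e^{\theta r/D},\qquad N=e^{zr}/w_0 .
$$

The parameters are related by

$$
\begin{gathered}
\theta=D\kappa\mu,\qquad\epsilon=z-(\kappa+\lambda)\mu,\qquad\mu+2\lambda m+2\kappa(n-1)=0,\\
\alpha^2=2m/\epsilon,\qquad M^2=\epsilon(n-\epsilon),\qquad V_0=(D-\theta)n+m\epsilon .
\end{gathered}\tag{3}
$$

We assume $z>1$, $\theta<D$ and $0<\epsilon\le n$. The massive vector model is the case $\lambda=\kappa=0$, $\phi\equiv0$, for which $\theta=0$ and $\epsilon=z$. Einstein–Maxwell–dilaton models have $\epsilon=n$, which forces $\mu\ne0$.

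It is useful to define

$$
c=\frac\epsilon m,\qquad\sigma=m(n-\epsilon),\qquad\eta_1=c-\frac{D-1}D-2\lambda^2,\qquad\eta_2=\frac{D+1}D-2\lambda^2 .
$$

Then $\eta_1-\eta_2=c-2$, and substitution of (3) gives

$$
\eta_1=\frac{(n-1)(1+2D\lambda\kappa)}{Dm},\qquad
V_0+\sigma=n(n-1)=\Big(\frac{D+1}D-2\kappa^2\Big)(n-1)^2-\eta_1m^2 .\tag{4}
$$

### 2.2 Boundary conditions

Let $\Sigma$ be a spatial slice with metric $g$, future unit normal $e_0$ and extrinsic curvature $K_{ij}=\langle\nabla_ie_0,e_j\rangle$, with trace $K$. Rescale the vector and its field strength as

$$
a=e^{\lambda\phi}A/\alpha,\qquad\mathcal F=\tfrac12\alpha e^{\lambda\phi}F .
$$

In an orthonormal frame set $X_i=\mathcal F_{i0}$, $B_{ij}=\mathcal F_{ij}$, $|B|^2=\frac12B_{ij}B^{ij}$, $p_j=X^iB_{ij}$ and $\Pi=e_0(\phi)$. The constraint equations are

$$
\begin{aligned}
R+K^2-K_{ij}K^{ij}&=\tfrac12\big(\Pi^2+|\nabla\phi|^2\big)-V_0w^2+c\big(|X|^2+|B|^2\big)+\sigma w^2\big(a_0^2+a_ia^i\big)+2\rho,\\
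\nabla^jK_{ij}-\nabla_iK&=\tfrac12\Pi\nabla_i\phi+c\,p_i+\sigma w^2a_0a_i+j_i,\\
\nabla\cdot X+\lambda X\cdot\nabla\phi&=\sigma w^2a_0,\qquad dB=\lambda\,d\phi\wedge B .
\end{aligned}\tag{5}
$$

Here $R$ is the scalar curvature of $g$. We allow additional neutral matter, with densities $(\rho,j_i)$ obeying the dominant energy condition $\rho\ge|j|$.

We take the $x^I$ to lie on a flat torus $\mathbb T^D$. A constant time slice of (2) has metric $g_0$, with $a_0=1$ and $X=X_0\equiv mw_0^2\partial_r$. We call smooth data on a connected manifold $\Sigma$ *admissible* if they satisfy (5) and the following conditions.

1. There is an end $[r_0,\infty)\times\mathbb T^D$ on which $N\rho$ is integrable. On this end, in an orthonormal frame of $g_0$ and for some $n/2<\delta\le n$,

$$
\begin{gathered}
g-g_0,\quad\phi-\mu r,\quad a_0-1,\quad a_i=O(e^{-\delta r}),\\
\nabla^{g_0}g,\quad K_{ij},\quad X-X_0,\quad B,\quad\Pi,\quad\nabla(\phi-\mu r)=O(w_0e^{-\delta r}).
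\end{gathered}\tag{6}
$$

2. $\Sigma$ has a spin structure which is periodic on $\mathbb T^D$.

3. $\Sigma$ is complete in the dual frame metric $w^2g$. Nothing else is assumed about any other ends.

4. $\partial\Sigma$ is compact, possibly empty, and each component is trapped: $H+K_S\le0$ or $H-K_S\le0$. Here $H$ is the mean curvature for the normal pointing into $\Sigma$, and $K_S$ is the trace of $K_{ij}$ along the surface.

The bound $\delta>n/2$ is the usual normalisability condition. In the massive vector model it allows a homogeneous expectation value for the energy density, stress, energy flux and scalar operator. It allows one for the momentum density when $z<D+2$.

### 2.3 The energy

Let $S_r$ be the torus at fixed $r$, with outward unit normal $\nu$, metric $g^S_{IJ}$, second fundamental form $H_{IJ}$ and mean curvature $H$. We define

$$
E=\lim_{r\to\infty}E(r),\qquad E(r)=\frac1{8\pi G}\oint_{S_r}N\big[(n-1)w-H-X_\nu\big]dA .\tag{7}
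$$

In the vacuum $H=(D-\theta)w_0$ and $X_\nu=mw_0$, so the integrand vanishes. We show in section 3.3 that the limit exists for all admissible data.

Since $Nw_0\,dA\sim e^{nr}d^Dx$, any contribution to (7) which is quadratic in the deviations (6) is $O(e^{(n-2\delta)r})$ and drops out. This is what makes the following comparisons possible without solving the field equations.

**Hamiltonian.** Add $E(r)$ to the constraints, integrated with lapse $N$ and zero shift. Varying this functional produces surface terms equal to $1/16\pi G$ times

$$
\begin{aligned}
&\oint\Big[N\big(H^{IJ}-Hg_S^{IJ}\big)+\big((n-1)wN-\partial_\nu N\big)g_S^{IJ}\Big]\delta g^S_{IJ}\,dA\\
&\quad+\oint N\big[\partial_\nu\phi+2\kappa(n-1)w+2\lambda X_\nu\big]\delta\phi\,dA
+2\oint N(a_0-1)e^{-\lambda\phi}\,\delta\big(e^{\lambda\phi}X_\nu\,dA\big),
\end{aligned}
$$

together with a term linear in $B_{\nu I}\,\delta A^I$. By (2) and (3), the coefficient of each variation vanishes in the vacuum. The surface terms are therefore quadratic, and vanish at infinity. Thus $E$ is the Hamiltonian generating $\partial_t$, which is the mass in the sense of Regge–Teitelboim and of Wald [18].

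**Holographic energy.** Work in radial gauge, and assume as usual that (6) is preserved by derivatives along the boundary. Supplement (1) by the Gibbons–Hawking term and the counterterm

$$
S_{ct}=-\frac1{8\pi G}\int d^{D+1}x\sqrt{-h}\;\big(D-\theta+m|a|\big)\,w ,
$$

where $|a|^2=-h^{\mu\nu}a_\mu a_\nu$. This makes the action stationary on the vacuum. For the four-dimensional massive vector model it is the counterterm of [4].

Following [4], vary the lapse with the frame components of $A$ held fixed. The resulting energy is (7) with the bracket replaced by $(D-\theta+m|a|)w-H-a_0X_\nu$. The two brackets differ by

$$
mw\big(|a|-a_0\big)+(a_0-1)(mw-X_\nu),
$$

which is quadratic.

The remaining counterterms are covariant, respect the scaling symmetry up to logarithms of the cutoff, and are stationary on the vacuum. Their contribution to the total energy is their variation under a spatially constant change of lapse. In the vacuum such a change is a time reparameterisation, so it is a null direction of their second variation. These contributions are therefore quadratic too, and $E$ is the holographic energy.

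**Asymptotic coefficients.** Write $g=w_0^{-2}(dr^2+e^{2r}\hat g_{IJ}dx^Idx^J)$, and suppose that $\hat g$, $\phi-\mu r$ and $X_\nu/w_0$ have asymptotic expansions. Denote the coefficient of $e^{-nr}$ in each by a superscript $(n)$. Then (7) becomes

$$
E=\frac1{8\pi G}\int d^Dx\,\Big[\frac n2\operatorname{tr}\hat g^{(n)}-X^{(n)}+(n-1)\kappa\,\phi^{(n)}\Big].\tag{8}
$$

As a check, take the static planar solutions of the massive vector model with $g_{tt}=-e^{2zr}(1+\hat\alpha e^{-nr}+\cdots)$, where $e^r$ is the area radius. Inserting the modes of [8] into (7) gives $E=-Dn\hat\alpha\,\mathrm{Vol}(\mathbb T^D)/16\pi Gz$, which is the mass found there.

### 2.4 Statement of results

**Theorem 1.** *Suppose that*

$$
1+2D\lambda\kappa\ge0 .\tag{9}
$$

*Then admissible data have $E\ge0$ in each of the following cases:*

- *(i) $D\le2$;*
- *(ii) $\epsilon\ge2(z-1)$ and $2D\lambda^2\le D+1$;*
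- *(iii) $B\wedge B=0$ on $\Sigma$;*
- *(iv) $\Sigma$ is maximal, and $H\le0$ on $\partial\Sigma$.*

*If (9) is strict and $E=0$, then $\rho=0$, $\partial\Sigma$ is empty, and the data are locally those of a spacelike hypersurface in the vacuum (2), up to a gauge transformation if $M=0$.*

**Theorem 2.** *If $D\ge2$ and (9) fails, then $E$ is unbounded below on time-symmetric admissible data.*

In the massive vector model (9) is automatic and strict, and (ii) reads $z\le2$. When $\mu\neq0$, multiplying (9) by $\mu^2$ and using (3) turns it into

$$
(z-1-\theta)(\epsilon-z)\ge\theta .\tag{10}
$$

## 3. A spinor identity

The origin of the result is visible in the massive vector model. For time-symmetric data, (5) can be rearranged as

$$
R-2\nabla\cdot X-\Big(1+\frac1m\Big)|X|^2+n(n-1)=\sigma(a_0-1)^2+2\rho .
$$

If $X$ were a gradient, the first three terms would be the scalar curvature of a warped product with $m$ extra dimensions. The constraint therefore resembles that of anti-de Sitter gravity in the non-integer spatial dimension $n=D+z$. Weighted curvatures of this kind have been used for asymptotically flat manifolds in [19]. In this section we find the corresponding identity for general data.

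### 3.1 The connection

Let $\Gamma_1,\dots,\Gamma_{D+1},\beta,\tau$ be mutually anticommuting Hermitian matrices which square to one. We choose a representation in which every product of distinct generators is traceless. It defines a spinor bundle over $\Sigma$, with $\beta$ and $\tau$ parallel. Set

$$
\gamma_i=i\Gamma_i\tau,\qquad\Gamma_*=i\tau\beta .
$$

These are Hermitian involutions. They satisfy $\gamma_i\gamma_j=\Gamma_i\Gamma_j$ and $[\beta,\gamma_i]=[\Gamma_*,\Gamma_i]=0$. Multiple indices on $\Gamma$ denote antisymmetrised products, and we write $\Gamma(v)=v_i\Gamma^i$ and $\Gamma(B)=\frac12B_{ij}\Gamma^{ij}$.

Given Hermitian matrices $h^i$, define

$$
Z=\Gamma_ih^i,\qquad\mathcal D_i=\nabla_i+\frac1{2D}\Gamma_iZ-\frac12h_i .
$$

Then $\Gamma^{ij}\mathcal D_j=\Gamma^{ij}\nabla_j+\frac12h^i$. The Leibniz rule, together with $\Gamma^{ij}\nabla_i\nabla_j=-R/4$ and $\Gamma^{ij}=\Gamma^i\Gamma^j-\delta^{ij}$, gives

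$$
-\nabla_i\,\mathrm{Re}\langle\psi,\Gamma^{ij}\mathcal D_j\psi\rangle=|\mathcal D\psi|^2-|\Gamma^i\mathcal D_i\psi|^2+\langle\psi,\mathcal V\psi\rangle,\tag{11}
$$

$$
4\mathcal V=R-2\nabla_ih^i+\frac1DZ^\dagger Z-h_ih^i .
$$

We choose

$$
h^i=(Kg^{ij}-K^{ij})\Gamma_j+(X^i+\mathcal B^i)\beta-W\gamma^i,\qquad\mathcal B^i=\tfrac12\Gamma^{ijk}B_{jk},\qquad W=(n-1)Uw .
$$

The function $U$ will be used to cut off the interior. The basic case is $U=1$.

### 3.2 Completing the squares

Introduce

$$
q=\tfrac14B_{ij}B_{kl}\Gamma^{ijkl},\qquad\xi=\Gamma(X)\Gamma_*=X^i\gamma_i\beta,\qquad\Theta=|X|^2+|B|^2+2\Gamma(p).
$$

Bringing $B$ to block diagonal form, one checks that

$$
\begin{gathered}
\Gamma(B)^2=q-|B|^2,\qquad[\Gamma(X),\Gamma(B)]=2\Gamma(p),\\
\Gamma_i\mathcal B^i=\mathcal B^i\Gamma_i=(D-1)\Gamma(B),\qquad\mathcal B_i\mathcal B^i=(D-3)q-(D-1)|B|^2 .
\end{gathered}
$$

It follows that $Z=DK+\big(\Gamma(X)+(D-1)\Gamma(B)\big)\beta-i(D+1)W\tau$, where $Z-DK$ is anti-Hermitian. Hence

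$$
\begin{aligned}
Z^\dagger Z&=D^2K^2+|X|^2+(D-1)^2(|B|^2-q)-2(D-1)\Gamma(p)+(D+1)^2W^2-2(D+1)W\xi,\\
h_ih^i&=K_{ij}K^{ij}+(D-1)K^2+|X|^2+(D-1)|B|^2-(D-3)q+(D+1)W^2-2W\xi .
\end{aligned}
$$

Combining these,

$$
4\mathcal V=R+K^2-K_{ij}K^{ij}-2\nabla_ih^i-\frac{D-1}D\Theta+\frac{D+1}D(W^2-q)-\frac{2W}D\xi .\tag{12}
$$

The last three constraints in (5) give

$$
\begin{aligned}
-2\nabla_ih^i={}&\Pi\,\Gamma(\nabla\phi)+2c\,\Gamma(p)+2\sigma w^2a_0\big(\Gamma(a)-\beta\big)+2\Gamma(j)\\
&+2\lambda(X^i-\mathcal B^i)\beta\,\nabla_i\phi+2\kappa W\gamma^i\nabla_i\phi+2(n-1)w\,\gamma^i\nabla_iU .
\end{aligned}
$$

Now define three algebraic operators,

$$
\begin{aligned}
Q_0&=\Pi+\Gamma(\nabla\phi)+2\lambda\big(\Gamma(X)-\Gamma(B)\big)\beta+2i\kappa W\tau,\\
Q_1&=\Gamma(X)+\Gamma(B)-mUw\,\Gamma_*,\\
Q_2&=a_0+\Gamma(a)-\beta .
\end{aligned}
$$

Their squares are

$$
\begin{aligned}
\tfrac12Q_0^\dagger Q_0={}&\tfrac12\big(\Pi^2+|\nabla\phi|^2\big)+\Pi\,\Gamma(\nabla\phi)+2\lambda(X^i-\mathcal B^i)\beta\,\nabla_i\phi+2\kappa W\gamma^i\nabla_i\phi\\
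&+2\lambda^2(\Theta-q)+4\lambda\kappa W\xi+2\kappa^2W^2,\\
Q_1^\dagger Q_1={}&\mathcal T-q,\qquad\mathcal T\equiv\Theta-2mUw\,\xi+m^2U^2w^2,\\
Q_2^2={}&a_0^2+a_ia^i+1+2a_0\big(\Gamma(a)-\beta\big).
\end{aligned}
$$

Insert the first constraint of (5) into (12), and subtract $\frac12Q_0^\dagger Q_0+\sigma w^2Q_2^2$. All terms containing $\Pi$, $\nabla\phi$ or $a$ cancel. The coefficient of $\Theta$ is then $\eta_1$, and that of $q$ is $-\eta_2$. By the first identity in (4), the coefficient of $\xi$ is $-2\eta_1mUw$. The second identity in (4) collects the remaining terms, and we obtain

$$
\boxed{\;4\mathcal V=\tfrac12Q_0^\dagger Q_0+\sigma w^2Q_2^2+\big(\eta_1\mathcal T-\eta_2q\big)+2\big(\rho+\Gamma(j)\big)+(n-1)w\big[n(U^2-1)w+2\gamma^i\nabla_iU\big].\;}\tag{13}
$$

The third term can be written in two ways:

$$
\eta_1\mathcal T-\eta_2q=\eta_1Q_1^\dagger Q_1+(c-2)q=\eta_2Q_1^\dagger Q_1+(c-2)\mathcal T .\tag{14}
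$$

In cases (i) and (iii) of Theorem 1 we have $q=0$, so the first form is non-negative by (9).

In case (ii) we use the second form, in which $\eta_2\ge0$ and $c\ge2$. The eigenvalues of $\mathcal T$ are $|X|^2+|B|^2+m^2U^2w^2\pm2|p\pm mUwX|$. Since $p\cdot X=0$ and $|p|\le|X||B|$,

$$
2|p\pm mUwX|\le2|X|\sqrt{|B|^2+m^2U^2w^2}\le|X|^2+|B|^2+m^2U^2w^2 .\tag{15}
$$

Thus $\mathcal T\ge0$. In all three cases, therefore, $\mathcal V\ge0$ provided that

$$
2|\nabla U|\le n(U^2-1)w .\tag{16}
$$

### 3.3 Boundary terms and Killing spinors

Integrate (11) over a compact region $\Omega$ with outward normal $\nu$. Along its boundary $\nabla_I=\nabla^S_I+\frac12H_{IJ}\Gamma^J\Gamma_\nu$, and so

$$
\int_\Omega\Big(|\mathcal D\psi|^2-|\Gamma^i\mathcal D_i\psi|^2+\langle\psi,\mathcal V\psi\rangle\Big)=-\oint_{\partial\Omega}\langle\psi,\mathcal A\psi\rangle ,\tag{17}
$$

$$
\mathcal A=\Gamma_\nu\Gamma^I\mathcal D_I=\Gamma_\nu\Gamma^I\nabla^S_I+\tfrac12\big[H+K_S\Gamma_\nu-K_{\nu I}\Gamma^I+(X_\nu+\mathcal B^\nu)\beta-W\gamma_\nu\big].
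$$

The operator $\mathcal A$ is self-adjoint. If $\psi$ is an eigenspinor of a Hermitian involution, terms anticommuting with that involution drop out of $\langle\psi,\mathcal A\psi\rangle$. This gives

$$
\begin{aligned}
\gamma_\nu\psi=\beta\psi=\psi:&\qquad-\langle\psi,\mathcal A\psi\rangle=\tfrac12(W-H-X_\nu)|\psi|^2,\\
\gamma_\nu\psi=-\psi:&\qquad-\langle\psi,\mathcal A\psi\rangle=-\tfrac12\big\langle\psi,(W+H+X_\nu\beta-K_{\nu I}\Gamma^I)\psi\big\rangle,\\
\Gamma_\nu\psi=\pm\psi:&\qquad-\langle\psi,\mathcal A\psi\rangle=-\tfrac12(H\pm K_S)|\psi|^2 .
\end{aligned}\tag{18}
$$

On the asymptotic end, orthonormalise the $\partial_I$ to obtain a frame $(\nu,e_I)$. The periodic spin structure allows us to define

$$
\psi_0=N^{1/2}\varepsilon,\qquad\gamma_\nu\varepsilon=\beta\varepsilon=\varepsilon,\qquad|\varepsilon|=1,
$$

with $\varepsilon$ constant in this frame. Such $\varepsilon$ span a quarter of the spinor space.

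In the vacuum, with $U=1$, the algebraic part of $\mathcal D$ acts on $\psi_0$ as

$$
(\mathcal D_\nu-\nabla_\nu)\psi_0=-\tfrac12\Big(z-\frac\theta D\Big)w\,\psi_0,\qquad(\mathcal D_I-\nabla_I)\psi_0=-\tfrac12\Big(1-\frac\theta D\Big)w\,\gamma_I\psi_0 .\tag{19}
$$

These terms cancel $\nabla\psi_0$, so $\mathcal D\psi_0=0$. Moreover $i\tau\psi_0=\Gamma_*\psi_0=\Gamma_\nu\psi_0$. This gives $Q_1\psi_0=Q_2\psi_0=0$, and $Q_0\psi_0=0$ by the third relation in (3). The vacuum therefore has Killing spinors, although (1) is not assumed to be part of a supergravity theory.

For admissible data, (6) now implies

$$
\mathcal D\psi_0,\quad Q_0\psi_0,\quad Q_1\psi_0,\quad wQ_2\psi_0=O\big(w_0N^{1/2}e^{-\delta r}\big).\tag{20}
$$

These are square integrable, and $Nq$ is integrable. By the first line of (18), the boundary term of $\psi_0$ on $S_r$ is exactly $4\pi G\,E(r)$. Applying (17) between two tori shows that $E(r)$ converges.

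## 4. Positivity of the energy

In this section we prove Theorem 1. We treat cases (i)–(iii) first, and reduce (iv) to them at the end.

### 4.1 Cutting off the interior

There is a smooth function $\ell$ on $\Sigma$ with the following properties: $|\nabla\ell|\le w$, the difference $\ell-r$ is bounded on the asymptotic end, and $\{\ell\ge-L\}$ is compact outside that end for every $L$.

To construct it, take $\ell$ on the end to be a non-decreasing function of $r$ which vanishes near $r_0$, with derivative $1-Ce^{-\delta r}$ for large $r$. On the rest of $\Sigma$ take minus a small multiple of a smoothed distance function for $w^2g$. This is proper by completeness.

Choose a large regular value $-L$ of $\ell$, with $\ell>-L$ on $\partial\Sigma$, and a large radius $r_c$. Let $\Omega$ be the component of $\{\ell\ge-L,\ r\le r_c\}$ which contains $S_{r_c}$. On $\Omega$ set

$$
U=\coth\big(\tfrac n2(\ell+L')\big),\qquad L'>L .
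$$

This satisfies (16), so $\mathcal V\ge0$. On the end, $U-1\le Ce^{-nL}e^{-nr}$ uniformly in $L'$, so (20) continues to hold. Taking $L'$ close to $L$, we can make $W$ so large on $\{\ell=-L\}$ that the second line of (18) is non-positive there.

### 4.2 The Witten equation

We impose the following boundary conditions on a spinor $\chi$. On $S_{r_c}$ and on $\{\ell=-L\}$ we require $\gamma_\nu\chi=-\chi$. On each component of $\partial\Sigma$ we require $\Gamma_\nu\chi=\pm\chi$, as in [20]. Since $\nu$ points out of $\Sigma$ there, the trapping condition lets us choose the sign so that the third line of (18) is non-positive.

On $S_{r_c}$ the matrix in the second line of (18) is $w\big(n-1+D-\theta+m\beta+o(1)\big)$. For large $r_c$ we therefore have

$$
-\oint_{S_{r_c}}\langle\chi,\mathcal A\chi\rangle\le-\tfrac34(D-\theta)\oint_{S_{r_c}}w|\chi|^2 .\tag{21}
$$

We use the following standard fact [21]. Take a formally self-adjoint Dirac-type operator on a compact manifold with boundary. Suppose that a Hermitian involution anticommutes with its normal symbol and with the symbol of the induced boundary operator. Restricting boundary values to one eigenspace of the involution is then an elliptic self-adjoint boundary condition, and the index is zero.

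This applies to $\beta\Gamma^i\nabla_i$, because both $\gamma_\nu$ and $\Gamma_\nu$ anticommute with $\beta\Gamma_\nu$ and with $\Gamma_\nu\Gamma_I$. The operator $\beta\Gamma^i\mathcal D_i$ differs from it by terms of order zero, so it also has index zero.

If $\Gamma^i\mathcal D_i\chi=0$, then (17) and (21) force $\mathcal D\chi=0$ in $\Omega$ and $\chi=0$ on $S_{r_c}$. Hence $\chi=0$. The operator is therefore injective, and so invertible.

Cut off $\psi_0$ so that it is supported in the end, and solve $\Gamma^i\mathcal D_i\psi=0$ with $\psi=\psi_0+\chi$. The inner boundary terms in (17) are non-positive. On $S_{r_c}$ there are three terms:

- The term quadratic in $\psi_0$ is $4\pi G\,E(r_c)+O(e^{-nL})$.
- The term quadratic in $\chi$ obeys (21).
- The cross term is bounded by

$$
2\oint|\chi||\mathcal A\psi_0|\le\tfrac14(D-\theta)\oint w|\chi|^2+\frac4{D-\theta}\oint\frac{|\mathcal A\psi_0|^2}w .
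$$

The last integral is $O(e^{(n-2\delta)r_c})$ by (20). Altogether,

$$
0\le\int_\Omega\Big(|\mathcal D\psi|^2+\langle\psi,\mathcal V\psi\rangle\Big)\le4\pi G\,E(r_c)+Ce^{-nL}+Ce^{(n-2\delta)r_c},\tag{22}
$$

with $C$ independent of $L$ and $r_c$. Sending both to infinity proves that $E\ge0$.

### 4.3 States of zero energy

Now let $\eta_1>0$ and $E=0$. We first show that the solutions of section 4.2 converge to Killing spinors.

On the end consider the vector field $J^i=w_0\langle\chi,(\gamma^i+\nu^i)\chi\rangle$. Writing $\nabla$ in terms of $\mathcal D$ gives

$$
\nabla\cdot J=2w_0\,\mathrm{Re}\langle\chi,(\gamma^i+\nu^i)\mathcal D_i\chi\rangle+w_0^2\langle\chi,(\mathcal M+o(1))\chi\rangle,
$$

$$
\mathcal M=D-\theta+\frac1D\Big[\theta(1+\gamma_\nu)+(n-1)(D+1+\gamma_\nu)+m(D-1-\gamma_\nu)\beta\Big].
$$

On each joint eigenspace of $\gamma_\nu$ and $\beta$ we have $\mathcal M\ge2(D-\theta)$. Also, $J_\nu$ is non-negative everywhere and vanishes on $S_{r_c}$. For a fixed large $r_1$, integration over $r_1\le r\le r_c$ therefore gives

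$$
\int w_0^2|\chi|^2\le C\int|\mathcal D\chi|^2 .
$$

The right side is bounded as $L,r_c\to\infty$, by (20) and (22). The Poincaré inequality on connected compact sets then bounds $\psi$ in $H^1$ on every compact subset of $\Sigma$.

A subsequence converges weakly to a spinor $\psi$ on $\Sigma$ which satisfies the boundary condition on $\partial\Sigma$. By (22), the limit obeys $\mathcal D\psi=0$ and $\langle\psi,\mathcal V\psi\rangle=0$ with $U=1$. On the end, $w_0(\psi-\psi_0)$ is square integrable while $w_0\psi_0$ is not. Independent $\varepsilon$ therefore give independent $\psi$. These span a $\mathcal D$-parallel subbundle $\mathcal K$, whose rank is a quarter of the total.

By (13) and (14), $\mathcal K$ is annihilated by $Q_0$, $Q_1$, $\sigma Q_2$ and $\rho+\Gamma(j)$. The only case needing comment is (ii) with $\eta_2=0$. There $\mathcal T\psi=0$ forces equality in (15), so $B$ is a simple two-form, $q=0$ and $Q_1^\dagger Q_1=\mathcal T$.

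These conditions are Lorentz covariant. On $\mathbb Re_0\oplus T\Sigma$, define Clifford multiplication by $\gamma(e_0)=i\tau$ and $\gamma(e_i)=\gamma_i$, and let $\hat\nabla$ be the connection determined by $g$ and $K_{ij}$. The matrix $\Gamma_*$ anticommutes with every $\gamma(v)$, and $\gamma(\mathcal F)=\Gamma(X)+\Gamma(B)$. The connection takes the form

$$
\mathcal D_v=\hat\nabla_v+\frac14\Big[\gamma(\mathcal F)\gamma(v)-\frac{D-2}D\gamma(v)\gamma(\mathcal F)\Big]\Gamma_*-\frac{(n-1)w}{2D}\gamma(v).\tag{23}
$$

Multiplying $Q_0$ and $Q_2$ by $-i\tau$ and using (3), the algebraic conditions become

$$
\gamma(\mathcal F)\psi=mw\,\Gamma_*\psi,\qquad\gamma(d\phi)\psi=\mu w\,\psi,\qquad\sigma\big(\gamma(a)+\Gamma_*\big)\psi=0 .\tag{24}
$$

We may therefore choose a boosted frame at each point. Signs below are fixed by continuity from the asymptotic end.

- **If $\sigma>0$,** the last equation shows that $a$ is a unit timelike form. In its rest frame $\beta=1$ on $\mathcal K$. The part of the first equation which anticommutes with $\beta$ then gives $X=mw\nu$ for a unit vector $\nu$, with $\gamma_\nu=1$ on $\mathcal K$.
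- **If $\sigma=0$,** then $\mu\ne0$. The second equation gives $\nabla\phi=\mu w\nu$ for a unit spacelike vector $\nu$ of $\mathbb Re_0\oplus T\Sigma$, with $\gamma(\nu)=1$ on $\mathcal K$. The part of the first equation which anticommutes with $\gamma(\nu)$ shows that $\iota_\nu\mathcal F$ is timelike, of norm $mw$. In its rest frame $\beta=1$ on $\mathcal K$.

In either case, counting dimensions gives $\mathcal K=\{\beta=\gamma_\nu=1\}$ in the adapted frame.

The remaining components in (24) must annihilate $\mathcal K$. Split them into parts commuting and anticommuting with $\beta$. For each part $O$, the trace of $O^\dagger O(1+\beta)(1+\gamma_\nu)$ is zero, and it is also a positive multiple of the sum of the squared components. Hence $\mathcal F=mw\,e^\nu\wedge e^0$ and $d\phi=\mu w\,e^\nu$.

On $\mathcal K$ the algebraic part of (23) is now given by (19), together with $-\frac12(z-\theta/D)w\gamma(e_0)$ for $v=e_0$. The matrices $\gamma(e_0)$, $\gamma_I$ and $\gamma_I\gamma(e_0)$ map $\mathcal K$ into the three other joint eigenspaces of $\beta$ and $\gamma_\nu$. Since $\mathcal K$ is parallel, the connection forms of $\hat\nabla$ must be

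$$
\omega^0{}_\nu=\Big(z-\frac\theta D\Big)w\,e^0,\qquad\omega^I{}_\nu=\Big(1-\frac\theta D\Big)w\,e^I,\qquad\omega^I{}_0=0 .
$$

The connection on $\mathcal K$ is flat, so locally we can also set $\omega^I{}_J=0$. The torsion-free equations on $\Sigma$ then read

$$
de^\nu=0,\qquad de^0=\Big(z-\frac\theta D\Big)w\,e^\nu\wedge e^0,\qquad de^I=\Big(1-\frac\theta D\Big)w\,e^\nu\wedge e^I .
$$

Locally these integrate to $we^\nu=dr$, $\phi=\mu r$, $e^0=N\,dt$ and $e^I=e^rw_0^{-1}dx^I$. The functions $(t,r,x^I)$ thus immerse $\Sigma$ in the vacuum, with the given metric, extrinsic curvature and matter fields.

Finally, $\langle\psi,\beta\psi\rangle$ is boost invariant, so it is positive for nonzero $\psi\in\mathcal K$. It would vanish if $\Gamma_\nu\psi=\pm\psi$ on a boundary, or if $\Gamma(j)\psi=-\rho\psi$ with $\rho>0$. Hence $\partial\Sigma$ is empty and $\rho=0$.

### 4.4 Maximal slices

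In case (iv), set $K_{ij}$, $B$, $\Pi$, $a_i$ and $j_i$ to zero, and replace $2\rho$ by

$$
2\rho+K_{ij}K^{ij}+\tfrac12\Pi^2+c|B|^2+\sigma w^2a_ia^i .
$$

Since $K=0$, the new data satisfy (5). They are admissible, have the same energy, and fall under case (iii). If $E=0$ and (9) is strict, the new matter density vanishes, so the two sets of data agree. This completes the proof of Theorem 1.

## 5. States of negative energy

In this section we prove Theorem 2. The idea is that when $\eta_1<0$, the electrostatic potential of the vacuum exceeds the mass to charge ratio of a small extremal black hole. Probe black holes in charged backgrounds were studied in [22]; here we need solutions of the full constraints.

### 5.1 The constraint

Take time-symmetric data on $\mathbb R\times\mathbb T^D$ of the form

$$
g=e^{2u}g_0,\qquad\phi=\mu r+f,\qquad X=e^{-\lambda f-(D+1)u}(X_0+Y).
$$

All norms and derivatives in this section refer to $g_0$. Let $\mathcal G=e^{-\lambda\mu r}\nabla\cdot(e^{\lambda\mu r}Y)$. If $\sigma>0$, the Gauss law determines $a_0$. If $\sigma=0$, it requires $\mathcal G=0$. The first equation of (5) then defines $\rho$:

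$$
\begin{aligned}
2e^{2u}\rho={}&R_0-2D\Delta u-D(D-1)|\nabla u|^2-\tfrac12|\mu\nabla r+\nabla f|^2+V_0w_0^2e^{2u+2\kappa f}\\
&-c|X_0+Y|^2e^{-2\lambda f-2(D-1)u}-\frac{(\sigma w_0^2+\mathcal G)^2}{\sigma w_0^2}e^{-2(\lambda+\kappa)f-2Du}.
\end{aligned}\tag{25}
$$

The last term is absent if $\sigma=0$. We need to arrange $\rho\ge0$ and $E<0$.

Using (3), the linearisation of (25) about the vacuum is

$$
\mathcal L(u,f,Y)=-\frac1N\nabla\cdot\big[2D(N\nabla u-u\nabla N)+\mu Nf\nabla r+2NY\big].\tag{26}
$$

In particular $\mathcal L(v,0,0)=2D\big(-\Delta+n(z-\theta/D)w_0^2\big)v$. The function $\bar v=(1+e^{nr})^{-1}$ is a supersolution:

$$
\mathcal L(\bar v,0,0)\ge2Dn(z-\theta/D)\,w_0^2\bar v^2 .
$$

By the maximum principle and exhaustion, $\mathcal L(v,0,0)=P$ has a solution $v=O(\bar v)$ for every smooth $P=O(w_0^2\bar v^2)$. Interior estimates on the universal cover give $|\nabla v|=O(w_0\bar v)$.

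### 5.2 A small black hole

We use a profile of the type found in [23]. Let

$$
k_1=\frac1{D-1+2D\lambda^2},\qquad k_2=\frac2{D-1}-k_1,
$$

$$
\hat u(s)=k_1\ln(1+s)+k_2\ln(1+bs),\qquad\hat f(s)=2D\lambda k_1\ln\frac{1+s}{1+bs}.
$$

Then $e^{\lambda\hat f+(D-1)\hat u}=(1+s)(1+bs)$, and for any constant $y$,

$$
-2D\hat u''-D(D-1)\hat u'^2-\tfrac12\hat f'^2-cy^2e^{-2\lambda\hat f-2(D-1)\hat u}=\frac{Dk_1(1-b)^2-cy^2}{(1+s)^2(1+bs)^2}.\tag{27}
$$

The condition $\eta_1<0$ is equivalent to $cDk_1<1$. We can therefore fix a small $b>0$ and a constant $y$ such that (27) is positive and

$$
y>Dk,\qquad k\equiv\hat u'(0)=k_1+bk_2 .
$$

Since $(D-1)s\hat u'(s)\to2$ as $s\to\infty$, we can also fix $s_*$ with $(D-1)s_*\hat u'(s_*)>1$.

### 5.3 Inserting the black hole

Fix a point $x_0$, and let $|x|$ denote the distance from it. Let $s$ now be a local fundamental solution of $\nabla\cdot(e^{\lambda\mu r}\nabla s)=0$, so that $s$ and $\nabla s$ are asymptotic to $|x|^{1-D}$ and its gradient. Near $x_0$ define

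$$
u_1=ks+|x|^{3/2-D},\qquad f_1=\hat f'(0)\,s,\qquad Y_1=-y\nabla s ,
$$

and cut these off smoothly further out.

If $\sigma=0$ we must restore $\mathcal G=0$ after cutting off. Add to $Y_1$ a field which is a constant multiple of $X_0$ for very negative $r$, and which vanishes near $x_0$ and for large $r$. Choose the multiple so that $\int e^{\lambda\mu r}\mathcal G=0$. The remaining divergence is compactly supported away from $x_0$ with zero integral, so a compactly supported correction removes it.

Let $P=\mathcal L(u_1,f_1,Y_1)$. Since $\Delta s=O(|\nabla s|)$, near $x_0$ we have

$$
P=D(D-\tfrac32)\,|x|^{-D-1/2}\big(1+o(1)\big).
$$

This is positive and integrable. Choose a positive function $P_+$ which equals $P$ very near $x_0$, and is a constant multiple of $w_0^2\bar v^2$ outside a compact set. We can make $\int NP_+$ as small as we wish. By section 5.1 we can add to $u_1$ a smooth function $v=O(\bar v)$ so that

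$$
\mathcal L(u_1,f_1,Y_1)=P_+ .
$$

For small $\zeta>0$, remove the ball $|x|^{D-1}<\zeta/s_*$. Near $x_0$ set

$$
u=\hat u(\zeta s)+\zeta(u_1-ks),\qquad f=\hat f(\zeta s),\qquad Y=\zeta Y_1 .
$$

In a fixed annulus, cut off the $O(\zeta^2)$ difference between these fields and $\zeta(u_1,f_1,Y_1)$. Use the latter outside the annulus.

We now check that $\rho\ge0$. Near $x_0$ we have $\mathcal G=0$, $s=o(|\nabla s|)$, $u_1-ks=o(s)$ and $\nabla(u_1-ks)=o(|\nabla s|)$. Also $\zeta s$ is bounded. Substitution in (25) therefore gives

$$
2e^{2u}\rho=\zeta P_++\zeta^2|\nabla s|^2\Big[\frac{Dk_1(1-b)^2-cy^2}{(1+\zeta s)^2(1+b\zeta s)^2}+o(1)\Big]
$$

as $x\to x_0$, uniformly in $\zeta$. This is positive in a ball whose radius is independent of $\zeta$. Outside that ball $2e^{2u}\rho=\zeta P_++O(\zeta^2w_0^2\bar v^2)$, which is positive for small $\zeta$.

The inner boundary has mean curvature

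$$
H=\frac{De^{-u}}{|x|}\big[1-(D-1)s_*\hat u'(s_*)+o(1)\big]<0 ,
$$

so it is trapped. The perturbation is bounded as $r\to-\infty$, and obeys (6) with $\delta=n$. The data are therefore admissible.

At large $r$ only $u=\zeta v$ is nonzero, and (7) reduces to

$$
16\pi G\,E=-2D\zeta\lim_{r\to\infty}\oint_{S_r}(N\partial_\nu v-v\,\partial_\nu N)\,dA .
$$

Integrate $NP_+$ over the punctured cylinder using (26). The flux as $r\to-\infty$ is $O(e^{nr})$ and vanishes, while the flux around $x_0$ is fixed by the singularity of $s$. We find

$$
\frac{16\pi G\,E}\zeta=\int NP_+-2(D-1)\,\mathrm{Vol}(S^D)\,N(x_0)\,(y-Dk).
$$

This is negative when $\int NP_+$ is small enough.

Finally, pull the data back to the cover on which each period of the torus is multiplied by an integer $l$. Then apply the scaling symmetry

$$
x\to x/l,\qquad r\to r+\ln l,\qquad\phi\to\phi+\mu\ln l,\qquad g\to l^{-2\theta/D}g .
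$$

This yields admissible data with the original torus and energy $l^nE$. Letting $l\to\infty$ proves Theorem 2.

## 6. Conclusions and open questions

The energy in Lifshitz holography is given by (7) and (8), and we have determined when the scaling solution minimises it. In four bulk dimensions the answer is complete for admissible data: the energy is non-negative if (9) holds, and unbounded below otherwise. In higher dimensions the same dichotomy holds on maximal slices.

For the massive vector model, this rules out the negative energy states contemplated in [9] under our boundary conditions. It also shows that black holes have strictly positive energy, whether or not they are static or homogeneous. The charged black holes of vanishing mass in [8] are no exception. Their extra Maxwell field makes $N\rho$ non-integrable, so they are not admissible.

For Einstein–Maxwell–dilaton models, (10) reads

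$$
(z-1-\theta)(D-\theta)\ge\theta .
$$

This always holds for $\theta\le0$. It is saturated by $\theta=D/2$, $z=2+D/2$, the exponents obtained by reducing anti-de Sitter plane waves [24]. For $D=2$ and $\theta=1$, the value used to model hidden Fermi surfaces, it requires $z\ge3$. The instability for $3/2<z<3$ involves black holes and needs no infrared completion of the geometry. It therefore differs from the modulated instabilities studied in [25].

Several questions remain open.

- For $D\ge3$ and outside case (ii), the term $(c-2)q$ in (14) has no definite sign. We have not proved positivity there for non-maximal slices with $B\wedge B\ne0$.
- Theorem 2 is not proved for $D=1$, and its data contain a small amount of neutral matter in addition to the black hole.
- We have not treated curved boundaries, nonzero sources or antiperiodic spin structures. For the last of these, the anti-de Sitter soliton [26] shows that negative Casimir energies occur already at $z=1$.
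- Our results concern initial data. They do not settle the well-posedness of the evolution problem raised in [9], although the positive quantity in (22) is a natural starting point for it.
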